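\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pv}{\mathrm{p.v.}}

\begin{document}

\title[Singular alignment and a one-sided slope bound]{Eulerian dynamics with singular alignment:\\ global regularity from a one-sided slope bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{92D25, 35Q35, 76N10}

\keywords{alignment, fractional dissipation, maximum principle, one-sided Lipschitz bound.}

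\begin{abstract}
We give a short, self-contained proof of the theorem of Shvydkoy and Tadmor that the periodic one-dimensional Euler alignment system with kernel $|x|^{-(1+\alpha)}$, $1\leq\alpha<2$, is globally regular away from vacuum. One integration by parts turns the equation for the slope $u_x$ into a Riccati equation whose nonlocal term has a sign at the extrema of $u_x$ and contains no derivative of the density. The maximum principle then bounds $u_x$ from above, and this bound leads to one from below. In the critical case $\alpha=1$ the only additional ingredient is that the kernel $-\log|\sin(x/2)|$ is nonnegative and unbounded. The proof uses no H\"older or Schauder theory for nonlocal equations, and no propagation of a modulus of continuity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Fundamentals. Alignment with a singular kernel}

We consider a density $\rho>0$ and a velocity $u$ on the torus $\T=\R/2\pi\Z$, evolving by
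\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x&=\cT(\rho,u),
\end{aligned}\right.
\qquad (x,t)\in\T\times\R_+ .
\end{equation}
With the notation $\delta_zf(x)=f(x+z)-f(x)$, the forcing is the commutator
\begin{equation}\label{e:T}
\cT(\rho,u)=\cL(\rho u)-u\cL\rho=\pv\int_\R\frac{\delta_zu(x)\,\rho(x+z)}{|z|^{1+\alpha}}\,dz,
\qquad
\cL f=\pv\int_\R\frac{\delta_zf(x)}{|z|^{1+\alpha}}\,dz .
\end{equation}
Thus $\cL=-c_\alpha\Lambda^\alpha$, where $\Lambda^s$ is the Fourier multiplier $|n|^s$ and $c_\alpha=\int_\R(1-\cos z)|z|^{-1-\alpha}dz$. In particular, $c_1=\pi$. The system is the hydrodynamic form of the Cucker--Smale flocking model \cite{CS2007,HT2008} with a singular influence function.

Global regularity for $1\leq\alpha<2$ is due to Shvydkoy and Tadmor \cite{ST1}. Their proof, written out for $\alpha=1$, starts from the H\"older estimate of Schwab and Silvestre \cite{SS2016} for nonlocal parabolic equations with rough coefficients. It then bounds $\rho_x$ and $(\rho u)_x$ by the nonlinear maximum principle of Constantin and Vicol \cite{CV2012}, and ends with estimates in $H^2$ and $H^3$. Bounds uniform in time were obtained in \cite{ST2}. Lear \cite{Lear} shortened the argument for $\alpha=1$ by quoting a Schauder estimate in addition to the H\"older estimate. A second approach propagates a specially constructed modulus of continuity, in the manner of \cite{KNV2007}. It was developed for $0<\alpha<1$ by Do, Kiselev, Ryzhik and Tan \cite{DKRT}, and extended to more general kernels of order $0<\alpha<2$ in \cite{MTX} and to unidirectional flows in \cite{LMTX,TX2026}.

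In both approaches the hard step is a continuity estimate for the density. Our purpose is to show that this step can be omitted: the slope $u_x$ can be bounded directly from pointwise bounds on $\rho$.

\subsection{Statement of the main result}
For an integer $m\geq1$, set
\[
X^m=H^{m+1}(\T)\times H^{m+\alpha}(\T).
\]

\begin{theorem}\label{t:main}
Let $1\leq\alpha<2$ and $m\geq1$, and let $(u_0,\rho_0)\in X^m$ with $\rho_0>0$. Then \eqref{e:main} has a unique global solution $(u,\rho)\in C([0,\infty);X^m)$ with these initial data. The functions $\rho$, $1/\rho$ and $u_x$ are bounded on $\T\times[0,\infty)$.
\end{theorem}

The case $m=2$ contains the main result of \cite{ST1}, Theorem 1.3 there. That paper writes the second equation in terms of the momentum $\rho u$, which is equivalent for positive densities. The absence of vacuum is a standing assumption in \cite{ST1}; see \cite{AC} for singularity formation without it.

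The proof below covers the whole range $1\leq\alpha<2$ and includes the local theory. Besides textbook inequalities and compactness, it quotes only two standard linear facts on continuity in time, stated in Section~\ref{s:sobolev}. The facts that we borrow from \cite{ST1,ST2} are in Sections~\ref{s:e} and~\ref{s:density}, and are proved again there. The new part consists of the identity \eqref{e:slope} and its use in Section~\ref{s:slope}.

\smallskip
Throughout, $f'=f_x$, $\bar f$ is the mean of $f$ over $\T$, $|\cdot|_p$ is the $L^p$-norm, and $\D=\partial_t+u\partial_x$.

\section{Propagation of regularity. An equation for the slope}\label{s:scheme}

In Sections \ref{s:scheme}--\ref{s:slope}, $(u,\rho)$ is a smooth solution on $\T\times[0,T]$ with $\rho_0>0$. Since $\D\rho=-u'\rho$, the density stays positive. Its mass $M_0=2\pi\bar\rho$ is conserved. We say that a constant \emph{depends on the data} if it depends only on $\alpha$ and on upper bounds for $|(u_0,\rho_0)|_{X^1}$ and $1/\min\rho_0$. Such constants are independent of $T$.

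\subsection{Transported quantities}\label{s:e}
Following \cite{CCTT,ST1}, we set
\[
e=u'+\cL\rho,\qquad q=e/\rho .
\]
The velocity equation then reads
\begin{equation}\label{e:u}
u_t+ue=\cL(\rho u).
\end{equation}
Differentiating it and adding $\cL\rho_t=-\cL(\rho u)'$, we get $e_t+(ue)'=0$. The ratio of two solutions of the continuity equation is transported, so $\D q=0$. Differentiating once more, $q'$ solves the continuity equation, so $\D(q'/\rho)=0$. Consequently
\begin{equation}\label{e:q}
|q|\leq Q:=1+|q_0|_\infty,\qquad \int_\T\frac{(q')^2}{\rho}\,dx=\int_\T\frac{(q_0')^2}{\rho_0}\,dx .
\end{equation}

\subsection{The slope equation}
The proof rests on the following identity.

\begin{lemma}\label{l:slope}
The slope $u'$ satisfies
\begin{equation}\label{e:slope}
\D u'=(1+\alpha)\big(\cS-(u')^2\big)+\alpha eu',
\qquad
\cS(x):=\pv\int_\R\Big(\frac{\delta_zu(x)}{z}-u'(x)\Big)\frac{\rho(x+z)}{|z|^{1+\alpha}}\,dz .
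\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,t)$ and let $F(z)=\delta_zu(x)\,\rho(x+z)-zu'(x)\rho(x)$. Then
\begin{align*}
\partial_x\big(\delta_zu(x)\,\rho(x+z)\big)&=\partial_zF(z)-u'(x)\,\delta_z\rho(x),\\
\frac{F(z)}{z}&=\Big(\frac{\delta_zu(x)}{z}-u'(x)\Big)\rho(x+z)+u'(x)\,\delta_z\rho(x).
\end{align*}
We differentiate \eqref{e:T} using the first line, integrate by parts in $z$, and use the second line:
\[
\partial_x\cT(\rho,u)=(1+\alpha)\,\pv\int_\R\frac{F(z)}{z}\,\frac{dz}{|z|^{1+\alpha}}-u'\cL\rho=(1+\alpha)\cS+\alpha u'\cL\rho .
\]
There is no boundary term at infinity, since $F(z)=O(|z|)$. The boundary terms at $z=\pm\varepsilon$ add up to $\varepsilon^{-1-\alpha}(F(-\varepsilon)-F(\varepsilon))=O(\varepsilon^{2-\alpha})$, since $\partial_zF(0)=0$, and so vanish in the limit. It remains to substitute $\cL\rho=e-u'$ and to note that $\D u'=\partial_x\cT-(u')^2$.
\end{proof}

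By the mean value theorem, $\delta_zu/z$ lies between $\min u'$ and $\max u'$. Hence \emph{the integrand of $\cS(x)$ is nonpositive if $u'$ attains its maximum at $x$, and nonnegative if $u'$ attains its minimum at $x$}.

\subsection{The scheme --- from the density to the slope to Sobolev norms}
We use the maximum principle in the following form.

\begin{lemma}\label{l:mp}
Let $g\in C^1(\T\times[0,T])$ and $g(\cdot,0)\leq B$. Suppose that $\D g<0$ at every point $(x,t)$ where $g(x,t)=\max g(\cdot,t)>B$. Then $g\leq B$.
\end{lemma}

\begin{proof}
Otherwise $\max g(\cdot,t)$ reaches some level $B_1>B$ for a first time $t>0$. At a point where it does so, $g'=0$ and $g_t\geq0$, so $\D g\geq0$.
\end{proof}

The proof of Theorem~\ref{t:main} has three steps.

\medskip\noindent
$\bullet$ Step \#1 (\emph{The density}). Lemma~\ref{l:mp}, applied to $\pm\rho$, bounds $\rho$ and $1/\rho$, and hence $e$.

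\medskip\noindent
$\bullet$ Step \#2 (\emph{The slope}). Lemma~\ref{l:mp}, applied to $u'$, gives $u'\leq K$. This limits how much $u$ can drop over a short interval. As a result $\cS$ dominates $(u')^2$ at a very negative minimum of $u'$, and Lemma~\ref{l:mp} applies to $-u'$ as well.

\medskip\noindent
$\bullet$ Step \#3 (\emph{Sobolev norms}). One energy estimate, valid for all $m$, gives both local existence and continuation.

\section{Bounded density}\label{s:density}

The following lemma and its proof come from \cite{ST1,ST2}.

\begin{lemma}\label{l:rho}
There are constants $\rho_\pm$, depending on the data, such that $0<\rho_-\leq\rho\leq\rho_+$.
\end{lemma}

\begin{proof}
The mass equation reads $\D\rho=\rho(\cL\rho-q\rho)$. At a maximum of $\rho$ we have $\delta_z\rho\leq0$. Keeping only $|z|<r:=Q^{-1/\alpha}\leq1$ in the integral $\cL\rho$, we find
\[
\cL\rho\leq r^{-1-\alpha}(M_0-2r\rho),\qquad\text{so}\qquad \D\rho\leq Q\rho\,(M_0/r-\rho).
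\]
At a minimum we have $\delta_z\rho\geq0$. Keeping only $|z|<\pi$, we find
\[
\cL\rho\geq\pi^{-1-\alpha}(M_0-2\pi\rho),\qquad\text{so}\qquad \D\rho\geq\rho\,\big(\pi^{-1-\alpha}M_0-(2+Q)\rho\big).
\]
Now apply Lemma~\ref{l:mp} to $\rho$ and to $-\rho$.
\end{proof}

Together with \eqref{e:q}, this gives
\begin{equation}\label{e:K}
|e|\leq K:=\max\{Q\rho_+,\,|u_0'|_\infty\}.
\end{equation}

\section{Bounded slope}\label{s:slope}

\subsection{Control over $\max u_x$}
At a maximum of $u'$ we have $\cS\leq0$. If $u'>K$ there, then \eqref{e:slope} and \eqref{e:K} give $\D u'\leq-(1+\alpha)(u')^2+\alpha Ku'<0$. By Lemma~\ref{l:mp},
\begin{equation}\label{e:upper}
u'\leq K\qquad\text{on }\T\times[0,T].
\end{equation}

\begin{remark}
If $e_0=0$, the same argument applied to $tu'$ gives $u'\leq\frac1{(1+\alpha)t}$. Thus \eqref{e:upper} is a nonlocal counterpart of the one-sided estimates of Oleinik \cite{Ol1957} for conservation laws, and of Aronson and B\'enilan \cite{AB1979} for the porous medium equation.
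\end{remark}

\subsection{Control over the drop of $u$ via $\max u_x$}
For $\alpha=1$, a downward jump of $u$ would force $\rho$ to tend logarithmically to $-\infty$. The one-sided bound \eqref{e:upper} makes this obstruction quantitative.

\begin{lemma}\label{l:drop}
There is a constant $C_0$, depending on the data, such that for $0<z\leq r\leq1$,
\[
\delta_zu(x,t)\geq-\omega(r),\qquad
\omega(r):=\begin{cases}C_0,&1<\alpha<2,\\[2pt] C_0/\log(2/r),&\alpha=1.\end{cases}
\]
In both cases $r^{\alpha-1}\omega(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:upper}, the function $\mu=K-u'=K-e+\cL\rho$ is nonnegative, and
\[
-\delta_zu(x)\leq\int_0^r\mu(x+y)\,dy\leq\int_\T\mu\,dy=2\pi K .
\]
This settles the case $\alpha>1$. For $\alpha=1$ we use the kernel
\[
G(y)=-\log\Big|\sin\frac y2\Big|=\log2+\sum_{n\geq1}\frac{\cos ny}{n}.
\]
For $n\neq0$, convolution with $G$ multiplies the $n$-th Fourier coefficient by $\pi/|n|$, while $\cL$ multiplies it by $-\pi|n|$. Hence $G*\cL\rho=\pi^2(\bar\rho-\rho)\leq\pi^2\bar\rho$. Moreover, $G$ is even and nonnegative, and $G\geq\log(2/r)$ on $(0,r]$. Therefore
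\[
\log\frac2r\int_0^r\mu(x+y)\,dy\leq G*\mu(x)=G*(K-e)(x)+G*\cL\rho(x)\leq2K|G|_1+\pi^2\bar\rho .\qedhere
\]
\end{proof}

\subsection{Control over $\min u_x$}

\begin{lemma}\label{l:lip}
There is a constant $K_1$, depending on the data, such that $|u'|\leq K_1$.
\end{lemma}

\begin{proof}
For $M>0$ define $r=r(M)$ by $\rho_-r^{-\alpha}=8M$. By Lemma~\ref{l:drop} we can fix $K_1\geq K$ such that, for all $M>K_1$,
\[
r\leq1\qquad\text{and}\qquad\frac{2\omega(r)}{r}=\frac{16\,r^{\alpha-1}\omega(r)}{\rho_-}\,M\leq\frac M2 .
\]
Consider a point where $u'(\cdot,t)$ attains its minimum $-M$, with $M>K_1$. The integrand of $\cS$ is nonnegative there. For $r/2\leq z\leq r$, Lemma~\ref{l:drop} gives $\delta_zu/z-u'\geq M-2\omega(r)/r\geq M/2$. Keeping only these $z$, we obtain
\[
\cS\geq\frac r2\cdot\frac M2\cdot\frac{\rho_-}{r^{1+\alpha}}=2M^2 .
\]
By \eqref{e:slope}, $\D u'\geq(1+\alpha)M^2-\alpha KM>0$. Lemma~\ref{l:mp} yields $-u'\leq K_1$, and \eqref{e:upper} completes the proof.
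\end{proof}

\begin{remark}
The lower bound on $\cS$ is a nonlinear maximum principle in the spirit of \cite{CV2012}, where it is shown for critical SQG that a solution with only small shocks is regular. Here the smallness of shocks comes from Lemma~\ref{l:drop}. The closest computation to \eqref{e:slope} known to us is in the proof of the decay of $u_x$ in \cite{ST2}. There $\delta_zu-zu'$ is integrated against $\rho'(x+z)$, so a bound on $\rho'$ is needed first. Lemma~\ref{l:drop} is the first place where we have used $\alpha\geq1$, and our argument does not recover the results of \cite{DKRT,ST3} for $\alpha<1$.
\end{remark}

\section{Global existence: $1\leq\alpha<2$}\label{s:global}

What remains is a routine application of the energy method. We write
\[
\|f\|_s=|\Lambda^sf|_2\quad(s>0),\qquad |f|_A=\sum_{n\in\Z}|\hat f(n)|\geq|f|_\infty,
\]
and use two elementary inequalities. First, if $|\hat h(n)|\leq\sum_{j+l=n}(|j|+|l|)^s|\hat f(j)||\hat g(l)|$ for all $n$, then Young's inequality for convolutions gives
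\begin{equation}\label{e:prod}
|h|_2\leq C\big(|f|_A\|g\|_s+\|f\|_s|g|_A\big).
\end{equation}
Second, Cauchy--Schwarz on the frequencies below and above $\|f\|_1/|f|_2$ gives
\begin{equation}\label{e:A}
|f|_A^2\leq C|f|_2\|f\|_1\qquad\text{if }\bar f=0 .
\end{equation}
We measure solutions by
\[
E_m=\|u'\|_m^2+\|e\|_m^2,\qquad W=|u'|_A+|e|_A\leq CE_1^{1/2}.
\]
Since $c_\alpha\Lambda^\alpha\rho=u'-e$, the quantity $\bar u^2+\bar\rho^2+E_m$ is equivalent to $|(u,\rho)|_{X^m}^2$. As $\alpha\geq1$, the same relation gives
\begin{equation}\label{e:rhonorm}
|\rho'|_A\leq CW,\qquad\|\rho'\|_{m+\alpha-1}\leq C\big(\|u'\|_m+\|e\|_m\big).
\end{equation}

\subsection{A priori estimates in $X^m$}
Let $P$ be either the identity or the projection $P_N$ onto the frequencies $|n|\leq N$. We treat \eqref{e:main} and its Galerkin approximations together:
\begin{equation}\label{e:gal}
\rho_t+P(\rho u)'=0,\qquad u_t+P(ue)=P\cL(\rho u),\qquad (u,\rho)=(Pu,P\rho),
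\end{equation}
where $e=u'+\cL\rho$ as before. Since $P$ commutes with $\partial_x$ and $\cL$, we have $e_t+P(ue)'=0$. The mean $\bar\rho$ is constant, and since $\bar e=0$,
\begin{equation}\label{e:mean}
\Big|\frac{d\bar u}{dt}\Big|=\big|\overline{(u-\bar u)e}\big|\leq CE_1 .
\end{equation}

\begin{lemma}\label{l:energy}
Let $m\geq1$. Every smooth solution of \eqref{e:gal} with $\rho\geq b>0$ satisfies
\begin{align}
\frac d{dt}\|u'\|_m^2+2c_\alpha b\|u'\|_{m+\alpha/2}^2&\leq CW\big(\|e\|_m+\|u'\|_{m+\alpha-1}\big)\|u'\|_m,\label{e:en1}\\
\frac d{dt}E_m+c_\alpha b\|u'\|_{m+\alpha/2}^2&\leq C\big(W+W^2/b\big)E_m,\label{e:en2}
\end{align}
where $C$ depends only on $m$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $k=m+1$, $w=\partial_x^ku$ and $v=\partial_x^me$. Then
\begin{equation}\label{e:wv}
w_t+P\big(uw'+c_\alpha\Lambda^{\alpha/2}(\rho\Lambda^{\alpha/2}w)\big)=P\big(R-J(u')\big),\qquad
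v_t+P(uv')=-PJ(e),
\end{equation}
where
\[
J(g)=\partial_x^k(ug)-u\,\partial_x^kg,\qquad R=\partial_x^k\cT(\rho,u)+c_\alpha\Lambda^{\alpha/2}(\rho\Lambda^{\alpha/2}w).
\]
The $n$-th Fourier coefficients of $J(g)$ and $R$ are, respectively,
\[
i^k\sum_{j+l=n}\big((j+l)^k-j^k\big)\hat g(j)\hat u(l)
\qquad\text{and}\qquad
c_\alpha i^k\sum_{j+l=n}\sigma(j,l)\hat\rho(j)\hat u(l),
\]
with
\[
\sigma(j,l)=(j+l)^k\big(|j|^\alpha-|j+l|^\alpha\big)+|j+l|^{\alpha/2}|l|^{\alpha/2}l^k .
\]
These symbols obey
\[
|(j+l)^k-j^k|\leq k|l|(|j|+|l|)^m,\qquad|\sigma(j,l)|\leq C|j||l|(|j|+|l|)^{m+\alpha-1}.
\]
The first bound is the mean value theorem. For the second, regard $\sigma$ as a function on $\R^2$. It is continuous, positively homogeneous of degree $k+\alpha$, and vanishes on both axes. As $\alpha\geq1$, it is Lipschitz near the four points $(\pm1,0)$, $(0,\pm1)$. Hence $|\sigma|\leq C|j||l|$ on $\{|j|+|l|=1\}$, and the bound follows by homogeneity. Now \eqref{e:prod} and \eqref{e:rhonorm} give
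\begin{equation}\label{e:rem}
|R|_2+|J(u')|_2+|J(e)|_2\leq CW\big(\|e\|_m+\|u'\|_{m+\alpha-1}\big).
\end{equation}

Test the two equations \eqref{e:wv} with $2w$ and $2v$. The projections drop out, and the transport terms are bounded by $W|w|_2^2$ and $W|v|_2^2$. The dissipative term is
\[
2c_\alpha\int_\T\rho|\Lambda^{\alpha/2}w|^2\,dx\geq2c_\alpha b\|u'\|^2_{m+\alpha/2}.
\]
The first equation thus gives \eqref{e:en1}. Since $\alpha-1\leq\alpha/2$, the sum of the two gives
\[
\frac d{dt}E_m+2c_\alpha b\|u'\|_{m+\alpha/2}^2\leq CW\big(E_m+\|u'\|_{m+\alpha/2}E_m^{1/2}\big),
\]
and \eqref{e:en2} follows from Young's inequality.
\end{proof}

\subsection{Local existence for smooth data}\label{s:local}
Let $(u_0,\rho_0)$ be smooth and let $b=\frac12\min\rho_0>0$. For $P=P_N$, \eqref{e:gal} is an ODE. We solve it with data $(P_Nu_0,P_N\rho_0)$, where $N$ is so large that $P_N\rho_0\geq\frac32b$. Put $Y=1+\bar u^2+\bar\rho^2+E_1$. As long as $\rho\geq b$, we have from \eqref{e:en2}, \eqref{e:mean} and \eqref{e:gal} that
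\[
\frac{dY}{dt}\leq C(1+1/b)Y^2,\qquad|\rho_t|_\infty\leq C|\rho u|_{H^2}\leq CY .
\]
Hence $Y\leq2Y(0)$ and $\rho\geq b$ on an interval $[0,\tau]$, where $\tau>0$ depends only on $\alpha$ and on upper bounds for $|(u_0,\rho_0)|_{X^1}$ and $1/b$. On this interval $W$ is bounded, so \eqref{e:en2} bounds every $E_m$ uniformly in $N$. The equations then bound the time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges to a smooth solution of \eqref{e:main} on $[0,\tau]$.

\subsection{Control over $X^1$ via $|u_x|_\infty$}\label{s:X1}

\begin{lemma}\label{l:E1}
For a smooth solution of \eqref{e:main} with $\rho_0>0$, the quantities $E_1$ and $W$ are bounded by a constant depending on the data.
\end{lemma}

\begin{proof}
By \eqref{e:K} and Lemma~\ref{l:lip}, $|\rho'|_2\leq C|\cL\rho|_2=C|e-u'|_2\leq C$. Since $e'=q'\rho+q\rho'$, it follows from \eqref{e:q} and Lemma~\ref{l:rho} that $\|e\|_1\leq C$. Then \eqref{e:A} gives $W\leq C(1+\|u'\|_1^{1/2})$.

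Let $\beta=1+\alpha/2$ and $Z=1+\|u'\|_\beta$. Interpolation with $|u'|_2\leq C$ gives $\|u'\|_s\leq CZ^{s/\beta}$ for $0<s\leq\beta$. We use this with $s=1$ and $s=\alpha$ in \eqref{e:en1}, for $m=1$:
\[
\frac d{dt}\|u'\|_1^2+2c_\alpha\rho_-\|u'\|_\beta^2\leq CZ^{(\frac12+\alpha+1)/\beta}.
\]
The exponent on the right is $\frac{3+2\alpha}{2+\alpha}<2$. By Young's inequality and $\|u'\|_1\leq\|u'\|_\beta$, we obtain $\frac d{dt}\|u'\|_1^2+c_\alpha\rho_-\|u'\|_1^2\leq C$, which proves the lemma.
\end{proof}

By Lemmas~\ref{l:rho} and~\ref{l:E1} and by \eqref{e:mean}, the quantities $1/\min\rho$ and $|(u,\rho)|_{X^1}$ are bounded a priori on every bounded time interval. Within such an interval the construction of Section~\ref{s:local} can therefore be restarted with a fixed step $\tau$. So \emph{smooth data with $\rho_0>0$ give a global smooth solution}.

\subsection{Data in $X^m$}\label{s:sobolev}
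Let $(u_0,\rho_0)$ be as in Theorem~\ref{t:main}. For large $N$ we have $P_N\rho_0\geq\frac12\min\rho_0$. Let $(u^N,\rho^N)$ be a global smooth solution of \eqref{e:main} with data $(P_Nu_0,P_N\rho_0)$. Lemmas~\ref{l:rho}, \ref{l:lip} and~\ref{l:E1} hold uniformly in $N$. By \eqref{e:en2} and \eqref{e:mean}, on every bounded time interval,
\[
(u^N,\rho^N)\ \text{ is bounded in }L^\infty_tX^m,\qquad u^N\ \text{ is bounded in }L^2_tH^{m+1+\alpha/2}.
\]
By the equations, the time derivatives are bounded in $L^\infty_tL^2$. A subsequence therefore converges in $C_t(H^s\times H^s)$ for every $s<2$, and in particular in $C_t(C^1\times C^1)$. The limit $(u,\rho)$ is a global solution of \eqref{e:main} with data $(u_0,\rho_0)$. It inherits all these bounds, including the time-independent bounds on $\rho$, $1/\rho$ and $u'$.

For continuity in time in the top norm we use two standard facts, valid on any bounded time interval.
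\begin{itemize}
\item[(a)] If $w\in L^2_tH^s$ and $w_t\in L^2_tH^{-s}$ for some $s>0$, then $w\in C_tL^2$; see \cite[Chapter 1]{LM1972}.
\item[(b)] If $u\in C_tC^1$, $v\in L^\infty_tL^2$ and $v_t+uv'\in L^1_tL^2$, then $v\in C_tL^2$. This is a consequence of Friedrichs' commutator lemma; see \cite[Section II]{DL1989}.
\end{itemize}
By \eqref{e:rem}, the right-hand sides of \eqref{e:wv} for $(u^N,\rho^N)$ are bounded in $L^2_tL^2$. So the limits $w=\partial_x^{m+1}u\in L^2_tH^{\alpha/2}$ and $v=\partial_x^me\in L^\infty_tL^2$ satisfy \eqref{e:wv} with $P$ the identity and with right-hand sides in $L^2_tL^2$. Thus (b) applies to $v$. As $\alpha\geq1$, we have $w'\in L^2_tH^{-\alpha/2}$, and multiplication by $u\in C_tC^1$ preserves this space. The dissipative term lies in the same space, so (a) applies to $w$ with $s=\alpha/2$. We conclude that $(u,\rho)\in C([0,\infty);X^m)$.

\subsection{Uniqueness}
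We pass to primitives, a device used for related problems in \cite{BKM2010,LT}. Let $(u,\rho)\in C([0,T];X^1)$ be a solution with $\rho_0>0$. Then $e$ is continuous, and $e_t+(ue)'=0$ in the sense of distributions. Define, on $\R\times[0,T]$,
\[
\theta(x,t)=\int_0^x\rho_0\,dy-\int_0^t(\rho u)(x,s)\,ds,\qquad
f(x,t)=\int_0^xe_0\,dy-\int_0^t(eu)(x,s)\,ds .
\]
These are $C^1$ functions with $\theta'=\rho$ and $f'=e$, so $\D\theta=\D f=0$. As the flow of $u$ preserves order, $\theta$ stays increasing in $x$, that is, $\rho\geq0$. Moreover, $f=\Phi(\theta)$ at all times, where $\Phi=f_0\circ\theta_0^{-1}$ is determined by the initial data and has Lipschitz constant at most $Q$.

Take two such solutions with the same data, and mark their differences by a tilde. The function $\tilde\theta$ is periodic, is $C^2$ in $x$, and vanishes at $t=0$. Integrating \eqref{e:u} in time, we find
\[
\tilde u=\tilde f-\cL\tilde\theta,\qquad|\tilde f|\leq Q|\tilde\theta| .
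\]
At a positive maximum of $\tilde\theta(\cdot,t)$ the two densities have a common value $\rho$, and $\cL\tilde\theta\leq0$. At that point
\[
\tilde\theta_t=-\rho\tilde u=\rho(\cL\tilde\theta-\tilde f)\leq Q\rho\,\tilde\theta .
\]
Lemma~\ref{l:mp}, applied to $\exp(-\lambda t)\tilde\theta$ with $\lambda>Q\sup\rho$, gives $\tilde\theta\leq0$. By symmetry $\tilde\theta=0$, and then $\tilde\rho=0$ and $\tilde u=0$. Theorem~\ref{t:main} is proved. \qed

\end{document}
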